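\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fb}{fb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic reaction--diffusion systems]
{Uniqueness Theorems for Quadratic Reaction--Diffusion Systems with Mass Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of quadratic reaction--diffusion systems with mass control and arbitrary positive diffusion coefficients, in a smooth bounded domain of $\R^n$. We prove that every nonnegative weak solution is classical for positive times. There is exactly one such solution when the data are in $L^{n/2}$ ($n\ge3$), in $L\log L$ ($n=2$), or are finite measures ($n=1$). Neither an entropy structure nor a smallness condition is required. Uniqueness can fail in $L^{n/2,\infty}$ for $n\ge3$, and in $L(\log L)^a$, $a<1$, for $n=2$.
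\end{abstract}

\maketitle

\section{Introduction}

Reaction--diffusion systems govern the concentrations of species that spread through a container and interact. In most models from chemistry and ecology the concentrations stay nonnegative and their total mass is controlled. When the interactions are binary, the reaction terms are quadratic. The species usually diffuse at different rates, so that there is in general no maximum principle.

Our subject is the uniqueness of weak solutions of such systems. Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set with smooth boundary, and let $d_1,\dots,d_m>0$. We consider
\begin{equation}\label{RD}
\left\{
\begin{aligned}
&\partial_tu_i-d_i\Delta u_i=f_i(u)&&\text{in }\Omega\times(0,T),\\
&\partial_\nu u_i=0&&\text{on }\partial\Omega\times(0,T),\\
&u_i|_{t=0}=u_{0,i},
\end{aligned}
\right.
\qquad i=1,\dots,m.
\end{equation}
We write $|u|=\sum_i|u_i|$. Throughout the paper we assume that, for some $L>0$ and all $u,\tilde u\in[0,\infty)^m$,
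\begin{gather}
f_i(u)\ge0\quad\text{if }u_i=0,\tag{P}\label{P}\\
\textstyle\sum_if_i(u)\le L(1+|u|),\tag{M}\label{M}\\
|f(0)|\le L,\qquad |f(u)-f(\tilde u)|\le L(1+|u|+|\tilde u|)\,|u-\tilde u|.\tag{Q}\label{Q}
\end{gather}
In particular $|f(u)|\le L(1+|u|)^2$. Positive weights in \eqref{M} can be removed by rescaling the unknowns. The standard examples are the reversible reaction $f_i=(-1)^i(u_1u_3-u_2u_4)$, $m=4$, and the Lotka--Volterra systems $f_i=u_i(e_i+\sum_ja_{ij}u_j)$ with $\sum a_{ij}u_iu_j\le0$ on $[0,\infty)^m$.

The data $u_{0,i}$ will be finite nonnegative measures on $\Ob$, and functions are identified with measures as usual. Let $P_t$ be the Neumann heat semigroup. Suppose that $u_i\ge0$, that $u$ and $f(u)$ belong to $L^1_{\rm loc}(\Ob\times(0,T))$, and that
\[
\iint u_i(\partial_t\phi+d_i\Delta\phi)+f_i(u)\phi\dd x\dd t=0
\]
for all $\phi\in C_c^\infty(\Ob\times(0,T))$ with $\partial_\nu\phi=0$. Testing with the Neumann eigenfunctions shows that $u$ has a representative in $C((0,T),L^1(\Omega))$, which satisfies
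\begin{equation}\label{IE}
u_i(t)=P_{d_i(t-s)}u_i(s)+\int_s^tP_{d_i(t-\sigma)}f_i(u(\sigma))\dd\sigma,\qquad0<s<t<T.
\end{equation}
We call $u$ a \emph{weak solution} of \eqref{RD} if, in addition, $u_i(t)\to u_{0,i}$ weakly-$*$ as measures on $\Ob$ when $t\to0$. We do not ask that $f(u)$ be integrable up to $t=0$. Thus this class contains the weak solutions of \cite{DFPV07,Pie10,LP20}.

When $f$ is homogeneous of degree two, the equations are invariant under $u\mapsto\lambda^2u(\lambda x,\lambda^2t)$. The critical Lebesgue space for the data is therefore $L^{n/2}$. For bounded data the following is known.

\begin{proposition}[Fellner, Morgan, Tang \cite{FMT20}]\label{prop:FMT}
For nonnegative $u_0\in L^\infty(\Omega)^m$, system \eqref{RD} has a unique global nonnegative classical solution, bounded on bounded time intervals.
\end{proposition}

Weak solutions exist for much rougher data: in $L^2$ \cite{Pie10}, in $L^1\cap H^{-1}$ \cite{LP20}, and, under a further condition on $f$, in $L^1$ \cite{PR16}. Their uniqueness is one of the open problems raised in Pierre's survey \cite{Pie10}. Proposition~\ref{prop:FMT} does not settle it, even for smooth data. It rests on a priori estimates for solutions already known to be bounded, and so it leaves room for a second, unbounded solution. Our main result answers the question for quadratic systems, up to the critical space.

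\begin{theorem}[Uniqueness]\label{th:main}
Assume that the nonnegative data $u_{0,i}$
\begin{itemize}
\item[-] belong to $L^{n/2}(\Omega)$, if $n\ge3$;
\item[-] belong to $L\log L(\Omega)$, if $n=2$;
\item[-] are finite measures, if $n=1$.
\end{itemize}
Then, for every $0<T\le\infty$, system \eqref{RD} has exactly one weak solution. It is classical for $t>0$.
\end{theorem}

In the plane this covers all data of finite entropy. The role of \eqref{M} can be seen by comparison with the equation $\partial_tu-\Delta u=u^2$, for which uniqueness fails in $C([0,T],L^2)$ in a ball of $\R^4$ \cite{NS85}.

Theorem~\ref{th:main} follows from a statement that treats all dimensions at once. Define the \emph{form bound} $\fb(\nu)\in[0,\infty]$ of a finite measure $\nu\ge0$ on $\Ob$ as the infimum of the $\eps>0$ for which there is a constant $C_\eps$ with
\[
\int_{\Ob}\phi^2\dd\nu\le\eps\int_\Omega|\nabla\phi|^2\dd x+C_\eps\int_\Omega\phi^2\dd x\qquad\text{for all }\phi\in C^1(\Ob).
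\]

\begin{theorem}\label{th:form}
There is $\eps_0>0$, depending only on $\Omega$, $m$, the $d_i$ and $L$, with the following property. If $\fb(\sum_iu_{0,i})<\eps_0$, then \eqref{RD} has exactly one weak solution, for every $0<T\le\infty$. Moreover $f(u)$ is integrable up to $t=0$, and $\|u_i(t)-P_{d_it}u_{0,i}\|_1\to0$ as $t\to0$.
\end{theorem}

The data of Theorem~\ref{th:main} have form bound zero, whatever their size. Theorem~\ref{th:form} also applies to data that are small in $L^{n/2,\infty}$, $n\ge3$. Regularity for positive times, on the other hand, needs no condition on the data.

\begin{theorem}[Regularity]\label{th:reg}
Every weak solution of \eqref{RD} belongs to $C^{2,1}(\Ob\times(0,T))$ and extends to a classical solution for all $t>0$. There are $C,q>0$, depending only on $\Omega$, $m$, the $d_i$ and $L$, such that
\[
\|u(t)\|_\infty\le\frac Ct\Bigl(1+t^{1-n/2}\sum_iu_{0,i}(\Ob)\Bigr)^q,\qquad0<t\le1.
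\]
\end{theorem}

Within the class of systems considered here, the assumptions on the data in Theorems~\ref{th:main} and~\ref{th:form} are sharp in the following sense.

\begin{proposition}\label{prop:non}
Let $n\ge2$, $m=2$, $d_1=d_2=1$ and $f(u)=(u_1u_2,-u_1u_2)$. There is a function $v_0\ge0$ with $\fb(v_0)<\infty$ such that \eqref{RD} has two distinct weak solutions with data $(0,v_0)$. Both are in $C([0,T],L^1)\cap L^2(\Omega\times(0,T))$. If $n\ge3$ then $v_0\in L^{n/2,\infty}$. If $n=2$ then $v_0\in L(\log L)^a$ for every $a<1$.
\end{proposition}

The proofs are in Section~\ref{sec:proofs}. The general scheme is the one used by Brezis \cite{Bre94} for the vorticity equation and by Brezis and Cazenave \cite{BC96} for the nonlinear heat equation. One first shows that \emph{every} solution obeys a smoothing estimate, and then compares two solutions in a scale-invariant norm. Here the first step comes from \eqref{M}. The time integral of a weighted total density is H\"older continuous, which makes $|u|$ a potential of Kato class for positive times. This yields Theorem~\ref{th:reg} and, for critical data, a pointwise bound of $u$ by the heat flow of its data. In the second step we build from the data a weight that absorbs the quadratic term.

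Several ingredients come from earlier work. The integrated density and its H\"older continuity appear, for classical solutions, in \cite{CGV19,FMT20}; see also \cite{Kan90}. The reduction of \eqref{M} to a conservation law is from \cite{FMT20}. Bouton, Desvillettes and Dietert \cite{BDD25} derived the H\"older continuity from monotonicity in time, by comparison with heat equations. Lemma~\ref{lem:morrey} uses that idea, in a form that is scale-invariant and valid for $L^1$ solutions. Perturbation by Kato potentials is classical \cite{AS82,Zha97}. So is the use of positive supersolutions for singular and form-bounded potentials \cite{BG84,FNV14}.

The literature on \eqref{RD} is mostly concerned with existence. Besides the works just quoted, see \cite{CDF14,Sou18,BDD26} for classical solutions, and \cite{PS97} for blow-up under faster growth. The closest uniqueness result is the weak--strong principle of Fischer \cite{Fis17}, extended to other models in \cite{Hop22,HT26}. It allows arbitrary growth of $f$, which we do not. However, it requires an entropy inequality $\sum_if_i(u)(\log u_i+\lambda_i)\le0$, and a comparison solution that is Lipschitz and bounded away from zero. It therefore covers neither general Lotka--Volterra systems nor unbounded data. Regularity of weak solutions was obtained in \cite{FLS16} when the $d_i$ are close to each other. To our knowledge, Theorem~\ref{th:main} is new even for smooth data when there is no entropy inequality. For unbounded critical data it appears to be new also for the four-species reversible reaction.

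\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminary estimates}

The constants $C,c>0$ depend only on $\Omega$, $m$, the $d_i$ and $L$. We set
\[
d_*=\min(1,d_1,\dots,d_m),\qquad d^*=\max(1,d_1,\dots,d_m),\qquad G_t=\int_0^tP_\sigma\dd\sigma.
\]
The kernel $p_t(x,y)$ of $P_t$ is symmetric and smooth on $\Ob\times\Ob$, and $P_t1=1$. Hence $t\mapsto\|P_t\nu\|_\infty$ is nonincreasing for every finite measure $\nu$. We use the two-sided Gaussian bounds \cite{GS11}: for some $c_0\ge1$ and all $t>0$,
\begin{equation}\label{gauss}
c_0^{-1}\Gamma_{t/c_0}\le p_t\le c_0\Gamma_{c_0t},\qquad
\Gamma_t(x,y)=\min(t,1)^{-n/2}e^{-|x-y|^2/t}.
\end{equation}
Put $\gamma=c_0^2$ and $D=\gamma d^*$. From \eqref{gauss} we get
\begin{gather}
p_s\le C(\Theta)\,p_t\qquad\text{whenever }\gamma s\le t\le\Theta s,\label{harn}\\
\int_\Omega p_t(x,y)|x-y|^a\dd y\le Ct^{a/2},\qquad0<a\le1.\label{mom}
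\end{gather}
In particular there is $C_0\ge1$ such that
\begin{equation}\label{oneD}
p_{d_it}\le C_0\,p_{Dt},\qquad t>0,\quad i=1,\dots,m.
\end{equation}
Identities involving $\Delta$ include the Neumann condition. They are understood by testing with the eigenfunctions, whose span is dense in $C(\Ob)$.

In this subsection and the next, $u$ is an arbitrary weak solution, and
\begin{equation}\label{notation}
z=1+|u|,\qquad\mu=\dd x+\sum_iu_{0,i},\qquad\kappa(t)=t\,\|P_t\mu\|_\infty.
\end{equation}

\begin{lemma}\label{lem:w}
There exist $Z\in C((0,T),L^1)$ and $w\in C([0,T),L^1)$ such that $w(0)=0$,
\begin{equation}\label{Zw}
z(t)\le e^{Lt}Z(t),\qquad w(t)\ge d_*\int_0^tZ\dd s,\qquad\Delta w(t)=Z(t)-\mu,
\end{equation}
and, for $0\le s<s+h<T$,
\begin{equation}\label{comp}
P_{d_*h}w(s)+G_{d_*h}\mu\le w(s+h)\le P_{d^*h}w(s)+G_{d^*h}\mu.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{M}, the function $g=e^{-Lt}\bigl(Lz-\sum_if_i(u)\bigr)$ is nonnegative, and
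\[
\partial_t(e^{-Lt}z)-\Delta\Bigl(e^{-Lt}\bigl(1+\textstyle\sum_id_iu_i\bigr)\Bigr)=-g.
\]
Integrating over $\Omega\times(s,t)$ and letting $s\to0$, we find $\int_0^t\int_\Omega g\le\mu(\Ob)$. So $v(t)=\int_0^tP_{t-s}g(s)\dd s$ is nonnegative, belongs to $C([0,T),L^1)$, and vanishes at $t=0$. Set
\[
Z=e^{-Lt}z+v,\qquad A=e^{-Lt}\bigl(1+\textstyle\sum_id_iu_i\bigr)+v.
\]
Then $\partial_tZ=\Delta A$ and $d_*Z\le A\le d^*Z$. Moreover $Z(t)\to\mu$ weakly-$*$ as $t\to0$, and $\int_\Omega Z(t)=\mu(\Ob)$. Thus $w(t)=\int_0^tA\dd s$ satisfies \eqref{Zw}.

For any $d>0$ we have $\partial_tw-d\Delta w=A-dZ+d\mu$. Consequently
\[
w(s+h)=P_{dh}w(s)+G_{dh}\mu+\int_0^hP_{d(h-\sigma)}(A-dZ)(s+\sigma)\dd\sigma.
\]
The last term is nonnegative for $d=d_*$ and nonpositive for $d=d^*$.
\end{proof}

The next lemma says that at time $t$, on scales smaller than $\sqrt t$, the density is less concentrated than scaling would allow.

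\begin{lemma}\label{lem:morrey}
There is $b\in(0,1/2]$, depending only on $\Omega$, $d_*$ and $d^*$, such that for $0<t<\min(1,T)$,
\begin{equation}\label{morrey}
\|P_hz(s)\|_\infty\le C\kappa(t)\,t^{-b}h^{b-1},\qquad t/2\le s\le t,\quad0<h\le t.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, write $\kappa=\kappa(t)$, and let $Y(s)=w(s)-G_t\mu$. We have $P_hG_t\mu=G_{t+h}\mu-G_h\mu$ and $0\le G_{t+h}\mu-G_t\mu\le\kappa h/t$. So \eqref{comp} gives
\begin{equation}\label{compY}
P_{d_*h}Y(s)\le Y(s+h)\le P_{d^*h}Y(s)+d^*\kappa h/t.
\end{equation}
Taking $s=0$ in \eqref{comp} gives $G_{d_*s}\mu\le w(s)\le G_{d^*s}\mu$ for all $s$. By \eqref{harn} and monotonicity, $\|P_\sigma\mu\|_\infty\le C\kappa/t$ for $\sigma\ge d_*t/4$. Therefore
\begin{equation}\label{boundY}
\|Y(s)\|_\infty\le C\kappa,\qquad t/4\le s\le t.
\end{equation}
For $\eta>0$, the function $Y_\eta=P_\eta Y$ satisfies \eqref{compY} and \eqref{boundY} at every point. It is Lipschitz in $x$, uniformly for $s\in[t/4,t]$. Hence, for $b\in(0,1/2]$ to be chosen,
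\[
H=\sup_{t/4<s\le t,\ x\ne y}\ (s-t/4)^b\,\frac{Y_\eta(x,s)-Y_\eta(y,s)}{|x-y|^{2b}}
\]
is finite. We claim that $H\le C\kappa$, uniformly in $\eta$.

Fix $s,x,y$ and let $\rho=|x-y|$. If $\rho^2\ge(s-t/4)/2$, the quotient is at most $C\kappa$ by \eqref{boundY}. Otherwise let $s'=s-\rho^2$, so that $s'-t/4\ge(s-t/4)/2$. Consider the probability measures
\[
\pi_1=p_{d^*\rho^2}(x,\xi)\dd\xi,\qquad\pi_2=p_{d_*\rho^2}(y,\xi)\dd\xi.
\]
By \eqref{compY},
\[
Y_\eta(x,s)-Y_\eta(y,s)\le\int Y_\eta(s')\dd\pi_1-\int Y_\eta(s')\dd\pi_2+d^*\kappa\rho^2/t.
\]
By \eqref{gauss}, both densities are at least $c\rho^{-n}$ on $\Omega\cap B(x,\rho)$, a set of measure at least $c\rho^n$. We can thus write $\pi_j=\pi_0+(1-c_1)\pi_j'$, where $\pi_0\ge0$ has a fixed mass $c_1\in(0,1/2]$ and the $\pi_j'$ are probability measures. Since $\pi_j'\le2\pi_j$, estimate \eqref{mom} gives
\[
\iint|\xi-\xi'|\dd\pi_1'(\xi)\dd\pi_2'(\xi')\le C_1\rho.
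\]
The constants $c_1$ and $C_1$ do not depend on $b$. The contribution of $\pi_0$ cancels, and Jensen's inequality yields
\begin{align*}
\int Y_\eta(s')\dd\pi_1-\int Y_\eta(s')\dd\pi_2
&=(1-c_1)\iint\bigl(Y_\eta(\xi,s')-Y_\eta(\xi',s')\bigr)\dd\pi_1'\dd\pi_2'\\
&\le(1-c_1)\,H\,(s'-t/4)^{-b}(C_1\rho)^{2b}.
\end{align*}
In this second case the quotient is therefore at most $(1-c_1)(2C_1^2)^bH+d^*\kappa$. Choose $b$ so small that $(1-c_1)(2C_1^2)^b\le1-c_1/2$. Then $H\le(1-c_1/2)H+C\kappa$, which proves the claim.

Now let $s\in[t/2,t]$. The claim gives $|Y_\eta(x,s)-Y_\eta(y,s)|\le C\kappa t^{-b}|x-y|^{2b}$. Since $\Delta Y=Z-P_t\mu$, we obtain from \eqref{mom}, for all $h>0$,
\[
G_hP_\eta Z(s)=P_hY_\eta(s)-Y_\eta(s)+G_hP_{t+\eta}\mu\le C\kappa(h/t)^b+\kappa h/t.
\]
By \eqref{harn}, $h\,p_h\le C\int_{\gamma h}^{2\gamma h}p_\sigma\dd\sigma$. Hence, for $h\le t$,
\[
hP_{h+\eta}Z(s)\le CG_{2\gamma h}P_\eta Z(s)\le C\kappa(h/t)^b.
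\]
We let $\eta\to0$ and use $z\le e^LZ$.
\end{proof}

\subsection{The proof of Theorem~\ref{th:reg}}

We turn \eqref{morrey} into two pointwise estimates. Set $M=\gamma(\gamma D+d^*)$, and note that $M\ge D\ge1$.

\begin{proposition}\label{prop:smooth}
For $0<t<\min(1,T)$ we have
\begin{equation}\label{smooth}
\|z(t)\|_\infty\le Ct^{-1}(1+\kappa(t))^{1/b}.
\end{equation}
If moreover $\kappa\le1$ on $[t/2,t]$, then
\begin{equation}\label{point}
z(t)\le CP_{Mt}\mu.
\end{equation}
\end{proposition}

\begin{proof}
Let $V=C_0z^{-1}\sum_if_i(u)^+$. Then $0\le V\le Cz$, and $Vz\in L^1_{\rm loc}(\Ob\times(0,T))$ by the definition of a weak solution. By \eqref{IE} and \eqref{oneD}, for $0<s_0<s<T$,
\begin{equation}\label{lin}
z\le y_0+\mathcal Tz,
\end{equation}
where
\[
y_0(s)=C_0P_{D(s-s_0)}z(s_0),\qquad(\mathcal Ty)(s)=\int_{s_0}^sP_{D(s-\sigma)}(Vy)(\sigma)\dd\sigma.
\]
We regard \eqref{lin} as a linear inequality with a given potential $V$.

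Write $\kappa=\kappa(t)$ and take $s_0=t-\tau$, with $0<\tau\le t/2$. For $y\ge0$ on $\Omega\times(s_0,t]$, let
\[
\mathcal N_1(y)=\int_{s_0}^t\int_\Omega Vy,\qquad
\mathcal N_\infty(y)=\sup_{s_0<s\le t}(s-s_0)^{1-b}\|y(s)\|_\infty.
\]
Lemma~\ref{lem:morrey} gives $\mathcal N_\infty(y_0)\le C\kappa t^{-b}$, and
\[
\|P_{Dh}V(\sigma)\|_\infty\le C\kappa t^{-b}h^{b-1}\qquad\text{for }s_0\le\sigma\le t,\quad0<h\le t.
\]
By the symmetry of $p_t$,
\[
\mathcal N_1(\mathcal Ty)=\int_{s_0}^t\int_\Omega(Vy)(\sigma)\int_\sigma^tP_{D(s-\sigma)}V(s)\dd s\dd x\dd\sigma
\le C\kappa(\tau/t)^b\,\mathcal N_1(y).
\]
Also
\[
\|\mathcal Ty(s)\|_\infty\le C\kappa t^{-b}\mathcal N_\infty(y)\int_{s_0}^s(s-\sigma)^{b-1}(\sigma-s_0)^{b-1}\dd\sigma,
\]
so that $\mathcal N_\infty(\mathcal Ty)\le C\kappa(\tau/t)^b\mathcal N_\infty(y)$. We choose $\tau=c\,t(1+\kappa)^{-1/b}$, with $c$ so small that both factors $C\kappa(\tau/t)^b$ are at most $1/2$.

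Iterating \eqref{lin} gives $z\le\sum_{j<k}\mathcal T^jy_0+\mathcal T^kz$. Since $\mathcal N_1(z)<\infty$, the remainder satisfies
\[
\|\mathcal T^kz(t)\|_1\le\mathcal N_1(\mathcal T^{k-1}z)\le2^{1-k}\mathcal N_1(z)\to0.
\]
Hence $\|z(t)\|_\infty\le2\tau^{b-1}\mathcal N_\infty(y_0)\le C\kappa(\tau/t)^b\tau^{-1}\le C\tau^{-1}$. This is \eqref{smooth}.

Suppose now that $\kappa\le1$ on $[t/2,t]$. By \eqref{smooth}, $z$ and $V$ are at most $C/t$ on this interval. Replace $V$ by the constant $C/t$ in \eqref{lin} and iterate. The resulting series is exponential, and for $s_0\in[t/2,3t/4]$ we get
\[
z(t)\le CP_{D(t-s_0)}z(s_0)\le CP_{\gamma Dt}\,z(s_0),
\]
the last step by \eqref{harn}. We average over $s_0$, and use \eqref{Zw} and $w(t)\le G_{d^*t}\mu$:
\[
z(t)\le\frac CtP_{\gamma Dt}\,w(t)\le\frac Ct\int_0^{d^*t}P_{\gamma Dt+\sigma}\mu\dd\sigma.
\]
A last application of \eqref{harn} gives \eqref{point}.
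\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
For $0<s<T$, the translate $u(s+\cdot)$ is a weak solution with data $u(s)\in L^1$. Applying \eqref{smooth} to these translates shows that $u$ is bounded on $\Omega\times I$ for every compact $I\subset(0,T)$. As $f$ is locally Lipschitz, the $L^p$ and Schauder estimates give $u\in C^{2,1}(\Ob\times(0,T))$.

By Gronwall's lemma, $u$ agrees on $[s,T)$ with the global solution that Proposition~\ref{prop:FMT} provides for the data $u(s)$. This is the required extension. Finally, the stated estimate follows from \eqref{smooth}, with $q=1/b$, because
\[
\kappa(t)\le1+Ct^{1-n/2}\sum_iu_{0,i}(\Ob),\qquad t\le1.\qedhere
\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:smooth} uses only \eqref{M} and the one-sided bound $f_i(u)\le L(1+|u|)^2$. If $u_0$ is bounded, then $\kappa(t)\le1$ for small $t$, and \eqref{point} shows that $u$ is bounded up to $t=0$. So, for bounded data, weak solutions are unique as soon as $f$ is locally Lipschitz and satisfies these two conditions.
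\end{remark}

\subsection{Uniqueness in Theorem~\ref{th:form}}

Let $\mu$ be as in \eqref{notation} and suppose that $\fb(\sum_iu_{0,i})<\eps$. Then, for some $\Lambda\ge1$,
\begin{equation}\label{form}
\int_{\Ob}\phi^2\dd\mu\le\eps\int_\Omega\bigl(|\nabla\phi|^2+\Lambda\phi^2\bigr)\dd x,\qquad\phi\in C^1(\Ob).
\end{equation}
The constants $C$ below do not depend on $\eps$, $\Lambda$ or $\mu$. Choosing $\phi(y)=e^{-|x-y|^2/(2c_0t)}$ in \eqref{form} and using \eqref{gauss}, we get
\begin{equation}\label{kappa}
\kappa(t)\le C\eps,\qquad0<t\le1/\Lambda.
\end{equation}

For small $\eps$, estimate \eqref{point} thus bounds every weak solution by a multiple of
\[
U(t)=P_{Mt}\mu.
\]
Gronwall's lemma is of no help here, because $\|U(t)\|_\infty$ need not be integrable at $t=0$. The following weight takes its place.

\begin{lemma}\label{lem:weight}
Assume \eqref{form}. There exist $0<T_0<1/\Lambda$ and a function $\psi\ge1$ on $\Omega\times(0,T_0)$ such that
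\begin{gather}
\int_0^{T_0}\int_\Omega U^2\psi\dd x\dd t<\infty,\label{w1}\\
\int_s^{T_0}P_{D(t-s)}(U\psi)(t)\dd t\le C\eps\,\psi(s),\qquad0<s<T_0.\label{w2}
\end{gather}
\end{lemma}

\begin{proof}
For a measure $\nu\ge0$, let $R\nu=\int_0^\infty e^{-\Lambda\sigma}P_\sigma\nu\dd\sigma$. This function is defined at every point of $\Ob$, with values in $[0,\infty]$. We first check that
\begin{equation}\label{Rbound}
\|R(\chi\mu)\|_{L^2(\mu)}\le\eps\|\chi\|_{L^2(\mu)}\qquad\text{for all Borel }\chi\ge0.
\end{equation}
By monotone convergence we may take $\chi$ bounded. The function $\phi_h=\int_h^\infty e^{-\Lambda\sigma}P_\sigma(\chi\mu)\dd\sigma$ is smooth on $\Ob$, satisfies the Neumann condition, and solves $(\Lambda-\Delta)\phi_h=e^{-\Lambda h}P_h(\chi\mu)$. So \eqref{form} gives
\[
\int\phi_h^2\dd\mu\le\eps\int_\Omega\phi_h\,e^{-\Lambda h}P_h(\chi\mu)\dd x
=\eps\int\phi_{2h}\chi\dd\mu\le\eps\int\phi_h\chi\dd\mu.
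\]
Hence $\|\phi_h\|_{L^2(\mu)}\le\eps\|\chi\|_{L^2(\mu)}$, and \eqref{Rbound} follows as $h\downarrow0$.

Define $\varphi_0=1$, $\varphi_{k+1}=(2\eps)^{-1}R(\varphi_k\mu)$ and $\varphi=\sum_{k\ge0}\varphi_k$. By \eqref{Rbound}, $\varphi\in L^2(\mu)\subset L^1(\mu)\subset L^1(\Omega)$. Moreover $\varphi=1+(2\eps)^{-1}R(\varphi\mu)$ everywhere. It follows that, at every point of $\Ob$,
\begin{equation}\label{super}
\varphi\ge1,\qquad R(\varphi\mu)\le2\eps\varphi,\qquad P_\sigma\varphi\le e^{\Lambda\sigma}\varphi\quad(\sigma>0).
\end{equation}
We set
\[
N=2\gamma M,\qquad N'=2\gamma N,\qquad T_0=\frac1{N'\Lambda},\qquad\psi(t)=P_{Nt}\varphi.
\]

For $0<t\le T_0$ and $x,y,\xi\in\Ob$ we claim that
\begin{equation}\label{kernels}
p_{Mt}(x,y)\,p_{Nt}(x,\xi)\le C\,p_{Nt}(x,y)\,p_{N't}(y,\xi).
\end{equation}
By \eqref{gauss}, the left-hand side is at most
\[
Ct^{-n}\exp\Bigl(-\frac{|x-y|^2}{c_0Mt}-\frac{|x-\xi|^2}{c_0Nt}\Bigr).
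\]
Since $|y-\xi|^2\le2|x-y|^2+2|x-\xi|^2$, the product on the right-hand side is at least
\[
ct^{-n}\exp\Bigl(-\Bigl(\frac{c_0}N+\frac{2c_0}{N'}\Bigr)\frac{|x-y|^2}t-\frac{2c_0}{N'}\,\frac{|x-\xi|^2}t\Bigr).
\]
Now $2c_0/N'=1/(c_0N)$ and $c_0/N+2c_0/N'\le2c_0/N=1/(c_0M)$, which proves the claim.

Integrate \eqref{kernels} against $\varphi(\xi)\dd\xi\dd\mu(y)$. By \eqref{super}, $P_{N't}\varphi\le e\varphi$, and we obtain
\begin{equation}\label{product}
U(t)\psi(t)\le CP_{Nt}(\varphi\mu),\qquad0<t\le T_0.
\end{equation}
Both $(N+M)T_0$ and $(N+D)T_0$ are at most $1/\Lambda$. Hence \eqref{product} and \eqref{super} give
\[
\int_0^{T_0}\int_\Omega U^2\psi\le C\int_0^{T_0}\int P_{(N+M)t}(\varphi\mu)\dd\mu\dd t
\le C\int R(\varphi\mu)\dd\mu\le C\eps\int\varphi\dd\mu<\infty.
\]
In the same way, as $D(t-s)+Nt=Ns+(N+D)(t-s)$,
\begin{align*}
\int_s^{T_0}P_{D(t-s)}(U\psi)(t)\dd t
&\le CP_{Ns}\int_s^{T_0}P_{(N+D)(t-s)}(\varphi\mu)\dd t\\
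&\le CP_{Ns}R(\varphi\mu)\le C\eps\,\psi(s).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:form}: uniqueness]
We take $\eps=\eps_0$ in \eqref{form}, so small that \eqref{kappa} gives $\kappa\le1$ on $(0,1/\Lambda]$. Let $u$ and $\tilde u$ be weak solutions with the same data. By Theorem~\ref{th:reg} we may assume that both are global. By \eqref{point},
\begin{equation}\label{both}
1+|u|+|\tilde u|\le CU\qquad\text{on }\Omega\times(0,T_0).
\end{equation}
Since $\psi\ge1$, \eqref{w1} shows that $f(u)$ and $f(\tilde u)$ belong to $L^1(\Omega\times(0,T_0))$. We can then let $s\to0$ in \eqref{IE}. The first term tends to $P_{d_it}u_{0,i}$, by weak-$*$ convergence and the continuity of the kernel. This proves the last two assertions of the theorem.

Let $\delta=|u-\tilde u|$. Subtracting the two integral equations and using \eqref{Q}, \eqref{oneD} and \eqref{both}, we find
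\[
\delta(t)\le C\int_0^tP_{D(t-s)}(U\delta)(s)\dd s,\qquad0<t<T_0.
\]
The quantity $J=\int_0^{T_0}\int_\Omega U\psi\,\delta$ is finite, by \eqref{both} and \eqref{w1}. Multiply the last inequality by $U\psi$ and integrate. By Tonelli's theorem and \eqref{w2},
\[
J\le C\int_0^{T_0}\int_\Omega(U\delta)(s)\int_s^{T_0}P_{D(t-s)}(U\psi)(t)\dd t\dd x\dd s\le C\eps_0J.
\]
If $\eps_0$ is small enough, then $J=0$. As $U\psi\ge1$, we get $u=\tilde u$ on $(0,T_0)$. From time $T_0/2$ on, both solutions are locally bounded, so they agree for all times.
\end{proof}

\subsection{Existence, and the end of the proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:form}: existence]
Let $u^k$ be the solution of Proposition~\ref{prop:FMT} with data $P_{1/k}u_0$. The measure associated with these data in \eqref{notation} is $P_{1/k}\mu$. For $t\le T_0$ it satisfies $t\|P_tP_{1/k}\mu\|_\infty\le\kappa(t)\le1$. So \eqref{point} gives
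\[
1+|u^k(t)|\le CP_{1/k}U(t),\qquad0<t\le T_0.
\]
The $u^k$ are thus uniformly bounded away from $t=0$. By parabolic regularity, a subsequence converges locally uniformly on $\Ob\times(0,T_0]$ to a nonnegative solution $u$ of \eqref{IE}. Since $P_{1/k}$ is a contraction of $L^2$,
\[
\|u_i^k(t)-P_{d_it+1/k}u_{0,i}\|_1\le\int_0^t\|f(u^k)\|_1\dd s\le C\int_0^t\|U(s)\|_2^2\dd s.
\]
The same bound then holds for $\|u_i(t)-P_{d_it}u_{0,i}\|_1$, and it tends to zero with $t$ by \eqref{w1}. Hence $u$ is a weak solution on $(0,T_0)$. It extends globally by Theorem~\ref{th:reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorems~\ref{th:form} and~\ref{th:reg}, it is enough to show that $\nu=\sum_iu_{0,i}$ has form bound zero.

If $n=1$, this follows from $\|\phi\|_\infty^2\le\eps\|\phi'\|_2^2+C_\eps\|\phi\|_2^2$. If $n\ge2$, let $X=L^{n/2}$ for $n\ge3$ and $X=L\log L$ for $n=2$. The inequalities of Sobolev and of Trudinger, combined with H\"older's inequality, give
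\[
\int_\Omega|W|\phi^2\le C\|W\|_X\|\phi\|_{H^1}^2,\qquad W\in X.
\]
We apply this to $W=\nu1_{\{\nu>k\}}$. Since $\nu\le k+W$, we get $\fb(\nu)\le C\|\nu1_{\{\nu>k\}}\|_X$, which tends to zero as $k\to\infty$.
\end{proof}

\begin{remark}
For $n\ge3$, the embedding $H^1\subset L^{2n/(n-2),2}$ gives in the same way $\fb(\nu)\le C\|\nu\|_{L^{n/2,\infty}}$. So Theorem~\ref{th:form} applies to all data sufficiently close to $L^\infty$ in the norm of $L^{n/2,\infty}$. This includes arbitrary data in $L^{n/2,r}$, $r<\infty$.
\end{remark}

\subsection{The proof of Proposition~\ref{prop:non}}

The nonlinearity clearly satisfies \eqref{P}, \eqref{M} and \eqref{Q}. We may assume that $B(0,2r_0)\subset\Omega$ with $r_0\le1/2$, and we take $T=r_0^2$. For $0<t\le T$ set
\[
\omega(t)=1\quad\text{if }n\ge3,\qquad\omega(t)=\frac1{\log(1/t)}\quad\text{if }n=2.
\]
Then $\omega\le1$ and $\omega(t/2)\ge\omega(t)/2$. With $K$ large, to be chosen, let
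\[
v_0(x)=K\,|x|^{-2}\,\omega(|x|^2)^2\,1_{\{|x|<r_0\}},\qquad\zeta(t)=P_tv_0.
\]
The function $v_0$ has the stated integrability. Hardy's inequality, in its logarithmic form when $n=2$, gives $\fb(v_0)<\infty$. Hence $\int v_0|\phi|\le\|v_0\|_1^{1/2}(\int v_0\phi^2)^{1/2}$ shows that $v_0\in(H^1)^*$. By the spectral theorem, $\zeta\in L^2(\Omega\times(0,T))$.

One solution is $(0,\zeta)$. A second one is $(y,\zeta-y)$, provided that we find $y\not\equiv0$ with $0\le y\le\zeta$ and
\begin{equation}\label{kpp}
y(t)=\int_0^tP_{t-s}\bigl(y(\zeta-y)\bigr)(s)\dd s.
\end{equation}
We construct $y$ from a subsolution. Let
\[
S(x,t)=t^{-2}\omega(t)^3\,1_{\{|x|\le\sqrt t\}},\qquad\underline y(t)=\int_0^tP_{t-s}S(s)\dd s.
\]
A direct computation gives, with constants depending only on $n$,
\[
\int_{|x|\le\sqrt t}v_0=c_nKt^{n/2-1}\omega(t),\qquad
\|\underline y(t)\|_1=\int_0^t\int_\Omega S=c_n't^{n/2-1}\omega(t)^2.
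\]
We use \eqref{gauss}, and split the integral defining $\underline y$ at $s=t/2$. For $|x|\le\sqrt t$ this yields
\[
\zeta\ge cK\,\frac{\omega(t)}t,\qquad c\,\frac{\omega(t)^2}t\le\underline y\le C\,\frac{\omega(t)^2}t,
\]
where $c$ and $C$ do not depend on $K$. Fix $K$ so large that $\underline y\le\zeta/2$ and $S\le\zeta\underline y/2$ on $\{S>0\}$. By Kato's inequality,
\[
\frac{\rm d}{{\rm d}t}\int_\Omega(\underline y-\zeta)^+\le\int_{\{\underline y>\zeta\}}S=0.
\]
Since $\|\underline y(t)\|_1\to0$ as $t\to0$, we get $\underline y\le\zeta$ everywhere. Therefore
\[
\partial_t\underline y-\Delta\underline y=S\le\underline y(\zeta-\underline y)\qquad\text{in }\Omega\times(0,T).
\]

Let $t_k\downarrow0$, and let $y_k$ solve the Neumann problem for $\partial_ty_k-\Delta y_k=y_k(\zeta-y_k)$ on $(t_k,T)$, with $y_k(t_k)=\underline y(t_k)$. The function $\zeta$ solves the same scalar equation. So the comparison principle gives $\underline y\le y_k\le y_{k+1}\le\zeta$ on $(t_k,T)$. Let $y=\lim_ky_k$. We have $\zeta^2\in L^1(\Omega\times(0,T))$ and $\|\underline y(t_k)\|_1\to0$. By dominated convergence in Duhamel's formula for $y_k$, the limit satisfies \eqref{kpp}. In particular $y\in C([0,T],L^1)$ and $y(0)=0$. Finally $y\ge\underline y\not\equiv0$, so the two solutions are distinct.\qed

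\begin{thebibliography}{99}

\bibitem{AS82} M.~Aizenman and B.~Simon, \emph{Brownian motion and Harnack inequality for Schr\"odinger operators}, Comm. Pure Appl. Math. \textbf{35} (1982).

\bibitem{BG84} P.~Baras and J.~A. Goldstein, \emph{The heat equation with a singular potential}, Trans. Amer. Math. Soc. \textbf{284} (1984).

\bibitem{BDD25} H.~Bouton, L.~Desvillettes and H.~Dietert, \emph{Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions}, arXiv:2503.08186.

\bibitem{BDD26} H.~Bouton, L.~Desvillettes and H.~Dietert, \emph{Simple proofs for the existence of smooth solutions to a reaction-diffusion system modeling reversible chemistry}, arXiv:2605.23709.

\bibitem{Bre94} H.~Brezis, \emph{Remarks on the preceding paper by M.~Ben-Artzi ``Global solutions of two-dimensional Navier--Stokes and Euler equations''}, Arch. Rational Mech. Anal. \textbf{128} (1994).

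\bibitem{BC96} H.~Brezis and T.~Cazenave, \emph{A nonlinear heat equation with singular initial data}, J. Anal. Math. \textbf{68} (1996).

\bibitem{CDF14} J.~A. Ca\~nizo, L.~Desvillettes and K.~Fellner, \emph{Improved duality estimates and applications to reaction-diffusion equations}, Comm. Partial Differential Equations \textbf{39} (2014).

\bibitem{CGV19} M.~C. Caputo, T.~Goudon and A.~Vasseur, \emph{Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension}, Anal. PDE \textbf{12} (2019).

\bibitem{DFPV07} L.~Desvillettes, K.~Fellner, M.~Pierre and J.~Vovelle, \emph{Global existence for quadratic systems of reaction-diffusion}, Adv. Nonlinear Stud. \textbf{7} (2007).

\bibitem{FLS16} K.~Fellner, E.~Latos and T.~Suzuki, \emph{Global classical solutions for mass-conserving, (super)-quadratic reaction-diffusion systems in three and higher space dimensions}, arXiv:1511.04349.

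\bibitem{FMT20} K.~Fellner, J.~Morgan and B.~Q. Tang, \emph{Global classical solutions to quadratic systems with mass control in arbitrary dimensions}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{37} (2020); arXiv:1808.01315.

\bibitem{Fis17} J.~Fischer, \emph{Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion equations}, Nonlinear Anal. \textbf{159} (2017); arXiv:1703.00730.

\bibitem{FNV14} M.~Frazier, F.~Nazarov and I.~Verbitsky, \emph{Global estimates for kernels of Neumann series and Green's functions}, J. London Math. Soc. \textbf{90} (2014).

\bibitem{GS11} P.~Gyrya and L.~Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque \textbf{336} (2011).

\bibitem{Hop22} K.~Hopf, \emph{Weak-strong uniqueness for energy-reaction-diffusion systems}, arXiv:2102.02491.

\bibitem{HT26} K.~Hopf and B.~Q. Tang, \emph{Renormalised solutions to reaction-diffusion systems with interface conditions: global existence and weak-strong uniqueness}, arXiv:2602.22166.

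\bibitem{Kan90} Ya.~I. Kanel', \emph{Solvability in the large of a system of reaction-diffusion equations with the balance condition}, Differential Equations \textbf{26} (1990).

\bibitem{LP20} E.-H. Laamri and B.~Perthame, \emph{Reaction-diffusion systems with initial data of low regularity}, J. Differential Equations \textbf{269} (2020); arXiv:1908.09693.

\bibitem{NS85} W.-M. Ni and P.~Sacks, \emph{Singular behavior in nonlinear parabolic equations}, Trans. Amer. Math. Soc. \textbf{287} (1985).

\bibitem{Pie10} M.~Pierre, \emph{Global existence in reaction-diffusion systems with control of mass: a survey}, Milan J. Math. \textbf{78} (2010).

\bibitem{PR16} M.~Pierre and G.~Rolland, \emph{Global existence for a class of quadratic reaction-diffusion systems with nonlinear diffusions and $L^1$ initial data}, Nonlinear Anal. \textbf{138} (2016).

\bibitem{PS97} M.~Pierre and D.~Schmitt, \emph{Blowup in reaction-diffusion systems with dissipation of mass}, SIAM J. Math. Anal. \textbf{28} (1997).

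\bibitem{Sou18} Ph.~Souplet, \emph{Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth}, J. Evol. Equ. \textbf{18} (2018); arXiv:1804.05193.

\bibitem{Zha97} Q.~S. Zhang, \emph{On a parabolic equation with a singular lower order term, Part II: the Gaussian bounds}, Indiana Univ. Math. J. \textbf{46} (1997).

\end{thebibliography}

\end{document}
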